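# Looking at the Response: Exact Model-X Split Knockoffs for Every Covariate Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

Model-X knockoffs, and their split version for selecting linear transformations, are generated without looking at the response. Exact and powerful knockoffs of this kind are available only for special covariate distributions. This paper shows that the restriction is unnecessary and can cost almost all of the power. We construct response-aware split knockoffs for any known covariate distribution and any $m$ linear transformations, using at most $nm$ draws from one-dimensional conditional distributions. They control the false discovery rate (FDR) at every sample size $n$, for every response model. For weak signals and $m$ up to $\sqrt n$, apart from logarithms, they reproduce the Gaussian knockoff experiment. For covariates on a sphere, they find 90% of the signals in a problem where every response-blind construction makes $O(\log m)$ discoveries. In that problem, the range $m\approx\sqrt n$ is optimal up to logarithms among all knockoff constructions.

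## 1 Introduction

The knockoff filter of Barber and Candès (2015) controls the FDR by giving each null statistic a fair and independent sign. Candès et al. (2018) obtained such signs for arbitrary responses when the covariate distribution is known. Cao, Sun and Yao (2024) extended the filter to linear transformations of the coefficients in fixed designs. Cao, Lin, Sun and Yao (2025) joined these two lines through an auxiliary randomized design.

The main difficulty in the Model-X setting is the construction of the knockoffs. For Gaussian covariates, a semidefinite constraint describes how far a knockoff can move from the original. For other distributions this constraint is only a benchmark. The exact sampler of Bates et al. (2021) has cost exponential in the treewidth of the distribution, and approximate knockoffs can inflate the FDR (Barber, Candès and Samworth, 2020). Maleki et al. (2026, Section 6.1) list the generation of powerful knockoffs as an open problem.

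Specifically, we observe $n$ independent copies of $(X,Y)$, where the row vector $X\in\mathbb R^p$ has a known law $P$. Let $D\in\mathbb R^{m\times p}$ have nonzero rows $d_1,\dots,d_m$, and let $\pi_j$ be the projection orthogonal to $d_j$. We test
$$H_j:\quad Y\text{ is independent of }X\text{ given }\pi_j(X). \tag{1}$$
If the conditional law of $Y$ depends on $X$ only through $X\beta^*$, and $\gamma^*=D\beta^*$, then $\gamma_j^*=0$ implies $H_j$. The case $D=I_p$ is ordinary variable selection.

Our starting point is that a standardized sum can be moved by one standard deviation by changing about $\sqrt n$ rows, provided these rows are chosen using $Y$. Different hypotheses can then use disjoint rows. No row is moved in two directions, so no joint knockoff distribution is needed. Looking at $Y$ disturbs the swap symmetry, but the disturbance is exactly an Ising interaction among the $m$ swaps, and it can be removed.

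Three results follow: exact FDR control (Theorem 3.1), Gaussian-knockoff behavior in growing dimension (Theorem 3.2), and a separation from all response-blind knockoffs with a matching limit on the dimension (Theorem 3.3).

Several ingredients are borrowed. Our first step is the whitening of Li and Fithian (2021), who justify it asymptotically for approximately normal estimators. Our correction combines the Hubbard–Stratonovich transformation (Hubbard, 1959) with the freezing device of Swendsen and Wang (1987). Acceptance steps also enforce exchangeability in Bates et al. (2021). Freestone et al. (2026) use the response to guide knockoffs in linear models. Conditional calibration (Fithian and Lei, 2022) is a different route to exact FDR control; it calibrates each hypothesis separately and does not produce knockoff signs.

Section 2 presents the method and Section 3 its guarantees. Proofs are in the Supplementary Material.

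## 2 Methodology

### 2.1 Knockoff Constructions

A *knockoff construction* randomly extends the data $(\mathbf X,\mathbf Y)$ to a state $S$. The state space carries commuting involutions $\tau_1,\dots,\tau_m$, called flips, with two properties.

- The flip $\tau_j$ fixes $\mathbf Y$ and moves each row of $\mathbf X$ by a multiple of $d_j$.
- If $H_j$ holds, then $\tau_jS$ has the same law as $S$.

The construction is *blind* if neither the randomization nor the flips use $\mathbf Y$. Model-X knockoffs are blind. So are Model-X Split Knockoffs, where $\tau_j$ swaps column $j$ of the auxiliary design with its copy. For $\varepsilon\in\{\pm1\}^m$, let $\tau^\varepsilon$ compose the flips $\tau_j$ with $\varepsilon_j=-1$.

### 2.2 Construction of Response-Aware Split Knockoffs

Let $Q_j(x,\cdot)$ be the conditional law of $X$ given $\pi_j(X)=\pi_j(x)$. Choose a function $h$ of the response and features $f=(f_1,\dots,f_m)^\top$ such that
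$$|h|,\,|f_j|\le\sqrt B,\qquad \int f_j(x')\,Q_j(x,dx')=0\ \text{ for all }x,\qquad J:=\mathbb E f(X)f(X)^\top\preceq(1-\eta)I. \tag{2}$$
Here $B\ge1$ and $\eta>0$. Any bounded features satisfy (2) after conditional centering and rescaling. Put $F(x,y)=h(y)f(x)$ and
$$r_j(x,x',y;a)=\frac{2B|a|+a\{F_j(x,y)-F_j(x',y)\}}{\sqrt n},\qquad R_j(x,y;a)=\frac{2B|a|+aF_j(x,y)}{\sqrt n}.$$
By (2), $R_j=\int r_j\,Q_j(x,dx')$. If $|a|\le\sqrt n/(8B)$, both quantities lie in $[0,1/2]$.

**Step 1: Whitening.** Compute $T=n^{-1/2}\sum_iF(X_i,Y_i)$ and draw $Z\sim\mathcal N(T,I-J)$. Set $a_j=Z_j\mathbf 1\{|Z_j|\le\sqrt n/(8B)\}$.

**Step 2: Assigning rows.** Independently for each row $i$, go through $j=1,\dots,m$. Draw $x'\sim Q_j(X_i,\cdot)$ and accept it with probability $r_j(X_i,x',Y_i;a_j)$. At the first acceptance, set $\sigma_i=j$ and $X_i'=x'$, and stop. If nothing is accepted, set $\sigma_i=m+1$. Discard the rejected draws.

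Let $s$ collect the data, $Z$, the $\sigma_i$ and the $X_i'$. Define $\tau_j$ to negate $Z_j$ and exchange $X_i$ with $X_i'$ in all rows with $\sigma_i=j$.

**Step 3: Measuring the asymmetry.** With $\varphi$ the density of $\mathcal N(0,I-J)$, put
$$w(s)=\varphi(Z-T)\prod_{i=1}^n\prod_{l<\sigma_i}\{1-R_l(X_i,Y_i;a_l)\}.$$
The vector $T(\tau^\varepsilon s)$ is affine in $\varepsilon$. Each factor in the double product depends on at most two signs, $\varepsilon_l$ and $\varepsilon_{\sigma_i}$. Hence, exactly,
$$\log w(\tau^\varepsilon s)=c_0+b^\top\varepsilon+\tfrac12\varepsilon^\top\Omega\varepsilon, \tag{3}$$
where $\Omega$ is symmetric with zero diagonal. Compute $b$ and $\Omega$.

**Step 4: Freezing.** Let $\lambda=\|\Omega\|$ be the operator norm, and put $K=\lambda I+\Omega\succeq0$. Draw $G\sim\mathcal N(K\mathbf 1,K)$. Independently for each $j$, freeze $j$ with probability $1-\exp\{-2(b_j+G_j)_+\}$. Let $\mathcal F$ be the frozen set.

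The final state is $S=(s,G,\mathcal F)$. For $j\notin\mathcal F$, the flip $\tau_j$ acts on $s$ as above and negates $G_j$. For $j\in\mathcal F$, it is the identity.

Given $J$, the construction takes at most $nm$ conditional draws and $O(nm+m^3)$ arithmetic operations and feature evaluations.

### 2.3 Computation of $W$-statistics

A statistic $W(S)\in\mathbb R^m$ has the *flip-sign property* if $\tau_j$ negates $W_j$ and fixes the other coordinates. Let $M=2^{-m}\sum_\varepsilon T(\tau^\varepsilon s)$. This is $T$ with $F(X_i,Y_i)$ replaced by $\{F(X_i,Y_i)+F(X_i',Y_i)\}/2$ in each assigned row. It is invariant under all flips, so we may take
$$W_j=\mathbf 1\{j\notin\mathcal F\}\,Z_j\,v_j(|Z_1|,\dots,|Z_m|,M,\mathbf Y,\mathcal F)$$
for arbitrary real functions $v_j$. These may, for example, come from a generalized Lasso fitted to $M$.

For $q\in(0,1)$, the knockoff+ selector is $\widehat{\mathcal S}=\{j:W_j\ge t_q\}$, where
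$$t_q=\min\Big\{t\in\{|W_j|\}\setminus\{0\}:\ \frac{1+\#\{j:W_j\le-t\}}{1\vee\#\{j:W_j\ge t\}}\le q\Big\},\qquad\min\emptyset=\infty.$$

### 2.4 Connections with Model-X Split Knockoff

The next proposition shows that the auxiliary design of Cao et al. (2025) is forced. It also shows how to choose $f$.

**Proposition 2.1.** *Suppose no two rows of $D$ are parallel and $X$ has finite covariance $\Sigma$.*

1. *In every knockoff construction, $\mathbf X(\tau^\varepsilon S)=\mathbf X^0+A\,\mathrm{diag}(\varepsilon)D$ for a flip-invariant $\mathbf X^0$ and an $n\times m$ matrix $A$.*
2. *For a blind construction, put $s_j=n^{-1}\sum_i\mathbb EA_{ij}^2$. Then $\sum_js_jd_j^\top d_j\preceq\Sigma$. Moreover, there are conditionally centered features $f_j\in L^2(P)$ with*
$$J\preceq I,\qquad \mathbb E[f_j(X)X]=\sqrt{s_j}\,d_j. \tag{4}$$
3. *If $P$ is centered elliptical and $\Sigma\succ0$, such features exist for every $s\ge0$ with $\sum_js_jd_j^\top d_j\preceq\Sigma$.*

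Features satisfying (4) can be approximated in $L^2$ by features satisfying (2), by clipping, recentering and shrinking.

To interpret (4), suppose $\mathbb E\{h(Y)\mid X\}$ is a constant plus $\omega X\beta^*$. Then $\mathbb EZ_j=\omega\sqrt{ns_j}\,\gamma_j^*$. This is also the mean of the blind contrast $(ns_j)^{-1/2}\sum_ih(Y_i)A_{ij}$. Thus $Z$ can match the signal in any blind construction. For elliptical laws, it can match the Gaussian benchmark.

## 3 FDR Control and Selection Power

**Theorem 3.1.** *For every $n$, $P$ and $D$, Steps 1–4 form a knockoff construction. Consequently, for every conditional law of $Y$ and every flip-sign statistic,*
$$\mathbb E\frac{\#\{j\in\widehat{\mathcal S}:H_j\text{ holds}\}}{1\vee|\widehat{\mathcal S}|}\le q.$$

Freezing everything would also be valid. The next theorem shows that the correction costs almost nothing. With norms in $L^2(P)$, define
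$$\theta=\sqrt n\,\mathbb EF(X,Y),\qquad \kappa=\|\mathbb E(h\mid X)-\mathbb Eh\|_2+\|\mathbb E(h^2\mid X)-1\|_2,$$
$$\zeta=\max_j|\theta_j|+4B\sqrt{\log n},\qquad \varrho=\sqrt m\,(n^{-1/4}+\kappa).$$
The quantity $\kappa$ is small when $h$ is normalized and the overall signal is weak.

**Theorem 3.2.** *There is a constant $C$, depending only on $B$ and $\eta$, such that for $n\ge3$,*
$$\frac{\mathbb E|\mathcal F|}{m}+\mathbb E\min\Big\{1,\frac{|M-(T-JZ)|}{\sqrt m}\Big\}\le C(\zeta^5\varrho)^{1/2}.$$

If $\max_j|\theta_j|=O(1)$ and $\kappa=O(n^{-1/4})$, the bound tends to zero whenever $m=o(\sqrt n/\log^5n)$. It involves neither $p$ nor any smoothness or graphical structure of $P$.

For fixed $f$ and convergent $\theta$ in this regime, the central limit theorem gives independent limits
$$Z\Rightarrow\mathcal N(\theta,I),\qquad M\Rightarrow\mathcal N\big((I-J)\theta,\ J-J^2\big),$$
and nothing is frozen with probability tending to one. This is the Gaussian knockoff experiment in the whitened form of Li and Fithian (2021). Here its null signs are exact at every $n$.

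**Separation Example: Covariates on a Sphere.** Let $m=p\ge2$, and let $X$ be uniform on the sphere of radius $\sqrt p$. Let $D$ have unit rows, no two of them orthogonal, with $\|D\|^2\le2$ and $\|D^{-1}\|^2\le2$. A small generic perturbation of $I_p$, with its rows normalized, qualifies. Let $Y\in\{\pm1\}$ follow
$$\mathbb P(Y=y\mid X)=\{1+\exp(-yX\beta^*)\}^{-1}.$$
Suppose each $\gamma_j^*$ equals $0$ or $t/\sqrt n$, with $t>0$, and at least half are nonzero. In the coordinates $XD^{-1}$, this is ordinary variable selection with covariates on an ellipsoid.

**Theorem 3.3.** *In this model the following hold, with $C_q$ depending only on $q$.*

1. *Every blind construction, with any flip-sign statistic, has $\mathbb E|\widehat{\mathcal S}|\le C_q\{1+t^2\log(2m)\}$.*
2. *Every construction, blind or not, has $\mathbb E|\widehat{\mathcal S}|\le C_q\{1+t\sqrt{n\log(2m)}\}$.*
3. *Use Steps 1–4 with $h(y)=y$, $f_j(x)=\frac12\mathrm{sign}\langle x,d_j\rangle$ and $W_j=Z_j\mathbf 1\{j\notin\mathcal F\}$. Fix $t$, and let $m\to\infty$ with $m=o(\sqrt n/\log^5n)$. Then at least 90% of the nonzero $\gamma_j^*$ are selected with probability at least $1-C_q/t^2-o(1)$.*

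Parts 1 and 2 hold even if the construction and the statistic are tuned to the true $\beta^*$.

To find a constant fraction of signals of size $\gamma$, blind knockoffs need $n\gamma^2\gtrsim m/\log m$. In the range of part 3, a large constant value of $n\gamma^2$ suffices for response-aware knockoffs. Part 2 shows that, for fixed $t$, no construction finds a constant fraction when $m\gg\sqrt{n\log n}$. The dimension condition in Theorem 3.2 is therefore sharp up to logarithms.

## 4 Conclusion

Knockoffs may look at the response. Doing so reduces their exact construction to one-dimensional conditional sampling, and can lower the required sample size by a factor of order $m/\log m$.

Validity holds throughout, provided $P$ is known. The power guarantee is narrower: it concerns weak signals and at most about $\sqrt n$ hypotheses, and strong signals may cause freezing. The Gaussian benchmark itself is also weak when $m\gg p$, as in all pairwise comparisons, and the method does not improve on it. No numerical experiments are reported.

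## Supplementary Material

### A. Proof of Theorem 3.1

Steps 1 and 2 give $s$ the law $w(s)\Lambda(ds)$, where
$$\Lambda(ds)=\mathbb P(d\mathbf X,d\mathbf Y)\,dZ\prod_{i:\sigma_i\le m}Q_{\sigma_i}(X_i,dX_i')\,r_{\sigma_i}(X_i,X_i',Y_i;a_{\sigma_i}),$$
with counting measure for $\sigma$.

Suppose $H_j$ holds. If $X'\sim Q_j(X,\cdot)$, then $(X,X',Y)$ and $(X',X,Y)$ have the same law. Also $r_j(x,x',y;a)=r_j(x',x,y;-a)$, and $a_j$ is odd in $Z_j$. The other factors involve neither $Z_j$ nor the rows assigned to $j$. Hence $\Lambda$ is invariant under $\tau_j$.

For any $K\succeq0$,
$$\mathcal N(K\mathbf 1,K)(dG)=\exp(\mathbf 1^\top G-\tfrac12\mathbf 1^\top K\mathbf 1)\,\mathcal N(0,K)(dG).$$
Put $g=b+G$. Use (3) at $\varepsilon=\mathbf 1$, together with $\mathbf 1^\top K\mathbf 1=\lambda m+\mathbf 1^\top\Omega\mathbf 1$ and $g_k-2(g_k)_+=-|g_k|$. The law of $S$ is then
$$\Lambda(ds)\,e^{c_0-\lambda m/2}\,\mathcal N(0,K)(dG)\prod_{k\notin\mathcal F}e^{-|g_k|}\prod_{k\in\mathcal F}\big(e^{g_k}-e^{-|g_k|}\big). \tag{A.1}$$

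Let $O_j$ negate coordinate $j$. The coefficients in (3) are unique. Replacing $s$ by $\tau_js$ therefore fixes $c_0$ and $\lambda$, sends $b$ to $O_jb$, and sends $K$ to $O_jKO_j$. When $j\notin\mathcal F$, the flip also sends $G$ to $O_jG$, so it sends $g$ to $O_jg$. Thus it preserves (A.1). When $j\in\mathcal F$, it does nothing. The flips commute because they act on disjoint rows and fix $\mathcal F$.

It follows that negating any set of null coordinates preserves the law of $W$. Given $|W|$ and the non-null signs, the signs of the nonzero null coordinates are therefore independent and fair. Under this condition, the knockoff+ selector has FDR at most $q$ (Barber and Candès, 2015; Candès et al., 2018, Theorem 3.4). ∎

### B. Proof of Theorem 3.2

Constants depend only on $B$ and $\eta$. We may assume that $\zeta^5\varrho$ is below a small constant, since otherwise the claim is trivial. Then $m\le\sqrt n$, $\zeta\le\sqrt n/(8B)$, $m\zeta/\sqrt n$ is small, and $\log(2m)\le C\zeta^2$.

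We use three matrix facts, for $m\times m$ matrices.

**(M1)** Suppose independent positive semidefinite matrices have norms at most $L$, and the mean of their sum has norm at most $\mu$. For $x\ge e\mu$, the norm of the sum exceeds $x$ with probability at most $m(e\mu/x)^{x/L}$ (Tropp, 2012).

**(M2)** Suppose the matrices $U_i$ are independent, $\|U_i\|\le L$, and both $\|\sum\mathbb EU_iU_i^\top\|$ and $\|\sum\mathbb EU_i^\top U_i\|$ are at most $v$. Then (Tropp, 2016)
$$\mathbb E\Big\|\sum(U_i-\mathbb EU_i)\Big\|^2\le C\{v\log(2m)+L^2\log^2(2m)\}.$$

**(M3)** Taking a triangular part multiplies the operator norm by at most $C\log(2m)$. This standard bound follows by splitting the triangle into its diagonal and $\lceil\log_2m\rceil$ layers of dyadic blocks. Within a layer, the blocks have disjoint rows and disjoint columns.

**A good event.** Write $F_i=F(X_i,Y_i)$ and $F_i'=F(x',Y_i)$. Integrals $\int\cdot\,dQ_k$ are over $x'\sim Q_k(X_i,\cdot)$. Let $\mathcal G$ be the event that $|T_k|,|Z_k|\le\zeta$ for every $k$, and
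$$\frac1n\sum_i\int\big(F_iF_i^\top+F_i'F_i'^\top\big)\,dQ_k\preceq12B\,I\qquad\text{for every }k. \tag{B.1}$$
Both $X_i$ and $x'$ have law $P$, so the mean of the left side is at most $2BI$. Each summand, including the factor $1/n$, has norm at most $2mB^2/n$. Hoeffding's inequality, the Gaussian tail bound and (M1) give $\mathbb P(\mathcal G^c)\le C/n$.

The event $\mathcal G$ is determined by $\mathcal D=(\mathbf X,\mathbf Y,Z)$, and $a=Z$ on it. Put
$$\alpha_j=\frac{Z_j}{1-2B|Z_j|/\sqrt n},\qquad u_{ij}=\frac{\alpha_jF_{ij}}{\sqrt n}.$$
On $\mathcal G$ we have $|\alpha_j-Z_j|\le C\zeta^2/\sqrt n$, $|u_{ij}|\le C\zeta/\sqrt n$, and
$$1-R_j(X_i,Y_i;Z_j)=(1-2B|Z_j|/\sqrt n)(1-u_{ij}). \tag{B.2}$$

**The displacement matrices.** Let $\psi_i^\pm=(F_i\pm F_i')/2$. For an assigned row, set $\delta_i=\psi_i^-/\sqrt n$ and $\mu_i=\psi_i^+/\sqrt n$, evaluated at $x'=X_i'$. For other rows, set $\delta_i=0$ and $\mu_i=F_i/\sqrt n$.

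Let $I_k=\{i:\sigma_i=k\}$. Let $\Delta$ and $N$ have $k$th columns $\sum_{I_k}\delta_i$ and $\sum_{I_k}\mu_i$. Then $M=\sum_i\mu_i$ and $T(\tau^\varepsilon s)=M+\Delta\varepsilon$. With $\Xi=\Delta-J\,\mathrm{diag}(Z)$, we claim that
$$\mathbb E\big[\mathbf 1_{\mathcal G}(\|\Xi\|^2+\|N\|^2)\big]\le C\zeta^4\varrho^2. \tag{B.3}$$

Given $\mathcal D$, each of $\Delta$ and $N$ is a sum over rows of independent matrices of rank at most one. Their norms are at most $B\sqrt{m/n}$. Each acceptance probability is at most $4B\zeta/\sqrt n$. By (B.1) and $|\psi_i^\pm|^2\le mB^2$, both variance terms in (M2) are at most $Cm\zeta/\sqrt n$. Hence the fluctuations about the conditional means satisfy the bound in (B.3).

Let $p_{ik}=\prod_{l<k}\{1-R_l(X_i,Y_i;Z_l)\}$. The conditional mean of column $k$ is
$$\frac1n\sum_ip_{ik}\big(2B|Z_k|\,U_{ik}^\pm+Z_kV_{ik}^\pm\big), \tag{B.4}$$
with the minus sign for $\Delta$ and the plus sign for $N$. Here
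$$U_{ik}^\pm=\int\psi_i^\pm\,dQ_k,\qquad V_{ik}^\pm=2\int(\psi_i^-)_k\,\psi_i^\pm\,dQ_k.$$
We make four replacements in (B.4).

*First,* replace $p_{ik}$ by $\bar p_k=\prod_{l<k}(1-2B|Z_l|/\sqrt n)$. By (B.2),
$$|p_{ik}-\bar p_k|\le C\Big(\Big|\sum_{l<k}u_{il}\Big|+\frac{m\zeta^2}{n}\Big).$$
By (B.1), the root mean square of this over $i$ is at most $C\zeta\sqrt{m/n}$. Jensen's inequality and (B.1) also bound the empirical second-moment matrices of $U_{ik}^\pm$ and $V_{ik}^\pm$ by $CI$. By Cauchy–Schwarz, each column changes by at most $C\zeta^2\sqrt{m/n}$. The change in Frobenius norm is at most $C\zeta^2m/\sqrt n$.

*Second,* replace the averages of $U_{ik}^\pm$ and $V_{ik}^\pm$ by their expectations. These are averages of independent vectors with bounded entries. On $\mathcal G$, the change in Frobenius norm has $L^2$ size at most $C\zeta m/\sqrt n$.

*Third,* evaluate the expectations. Let $g=v^\top f$ for a unit vector $v$, so that $\mathbb Eg=0$ and $\mathbb Eg^2\le1$. Let primes denote evaluation at $X'\sim Q_k(X,\cdot)$. Exchangeability of $(X,X')$ and conditional centering give
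$$\tfrac12\mathbb E(f_k-f_k')(g-g')=\mathbb Ef_kg,\qquad \mathbb E(f_k-f_k')(g+g')=0.$$
Since $Y$ and $X'$ are independent given $X$, Cauchy–Schwarz and the definition of $\kappa$ yield
$$|\mathbb EU_{ik}^\pm|\le\kappa,\qquad|\mathbb EV_{ik}^--Je_k|\le C\kappa,\qquad|\mathbb EV_{ik}^+|\le C\kappa.$$
Dropping these errors costs at most $C\zeta\sqrt m\,\kappa$ in Frobenius norm. What remains is $J\,\mathrm{diag}(\bar p_kZ_k)$ for $\Delta$, and zero for $N$.

*Fourth,* replace $\bar p_k$ by one. This costs at most $C\zeta^2m/\sqrt n$ in operator norm.

Since $m/\sqrt n\le\varrho^2\le\varrho$, this proves (B.3). Moreover,
$$M=T-JZ-\Xi\mathbf 1, \tag{B.5}$$
so the second term of the theorem has the claimed bound.

**The Ising coefficients.** Put $\Gamma=(I-J)^{-1}$, so that $\|\Gamma\|\le1/\eta$. At $\tau^\varepsilon s$, the argument of $\varphi$ is
$$\{\Gamma^{-1}\mathrm{diag}(Z)-\Xi\}\varepsilon-M.$$
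Expanding $\log\varphi$ gives the following contributions to (3):
$$Z_jM_j-(\Xi^\top\Gamma M)_j\quad\text{to }b_j,$$
$$Z_j\Delta_{jk}+Z_k\Xi_{kj}-(\Xi^\top\Gamma\Xi)_{jk}\quad\text{to }\Omega_{jk},\qquad j<k.$$

Next consider the factor indexed by $i$ and $j<\sigma_i$. By (B.2), its logarithm is a constant plus $\log(1-\varepsilon_jx)$. Here $x=\alpha_j(\mu_{ij}+\varepsilon_{\sigma_i}\delta_{ij})$, the last term being absent for unassigned rows. We have $|x|\le C\zeta/\sqrt n$ and
$$\log(1-\varepsilon_jx)=-\varepsilon_jx+\tfrac12\log(1-x^2)-\varepsilon_j(\operatorname{artanh}x-x).$$
The middle term affects only $c_0$ and $b_{\sigma_i}$, by $O(\zeta^2/n)$. The last affects only $b_j$ and $\Omega_{j\sigma_i}$, by $O(\zeta^3/n^{3/2})$. Also,
$$\sum_{i:\sigma_i>j}\mu_{ij}=M_j-\sum_{k\le j}N_{jk}.$$

Adding all contributions, the leading terms cancel. For $j<k$,
$$\Omega_{jk}=(Z_j-\alpha_j)\Delta_{jk}+Z_k\Xi_{kj}-(\Xi^\top\Gamma\Xi)_{jk}+O(\zeta^3/\sqrt n),$$
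and
$$b_j=(Z_j-\alpha_j)M_j-(\Xi^\top\Gamma M)_j+\alpha_j\sum_{k\le j}N_{jk}+O\Big(\frac{\zeta^3}{\sqrt n}+\frac{m|I_j|\zeta^2}{n}\Big).$$

On $\mathcal G$ we have $\|\Delta\|\le\zeta+\|\Xi\|$, and (B.5) gives $|M|\le\sqrt m(2\zeta+\|\Xi\|)$. Also $\mathbb E(|I_j|^2\mid\mathcal D)\le C\zeta^2n$, by comparison with a binomial variable. Apply (M3) to the first two terms of $\Omega$ and to the sum involving $N$. Together with (B.3), this gives
$$\mathbb E\big[\mathbf 1_{\mathcal G}\big(\lambda+|b|/\sqrt m\big)\big]\le C\zeta^5\varrho. \tag{B.6}$$

**Freezing.** Given $s$, hypothesis $j$ is frozen with probability at most $2\mathbb E(|b_j+G_j|\mid s)$. Since $K_{jj}=\lambda$ and $|K\mathbf 1|\le2\lambda\sqrt m$,
$$\mathbb E(|\mathcal F|\mid s)/m\le2\big(|b|/\sqrt m+2\lambda+\sqrt\lambda\big).$$
Now use (B.6), Jensen's inequality and $\mathbb P(\mathcal G^c)\le C/n$. ∎

### C. Proof of Proposition 2.1

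Consider one row of $\mathbf X(\tau^\varepsilon S)$ as a function of $\varepsilon$. Its first difference in $\varepsilon_j$ is a multiple of $d_j$. Its mixed difference in $\varepsilon_j$ and $\varepsilon_k$ is a multiple of both $d_j$ and $d_k$, so it vanishes. The row is therefore affine in $\varepsilon$, which proves part 1. The flip $\tau_j$ negates column $j$ of $A$ and fixes the other columns.

For a blind construction, take $\mathbf Y$ independent of $\mathbf X$, so that every flip preserves the law. Choose a row uniformly at random and write it as $X=X^0+\sum_jA_jd_j$. By the flip $\tau_j$, the variable $A_j$ has mean zero given $\pi_j(X)$. It is also uncorrelated with $X^0$ and with each other $A_k$. This gives the covariance bound and $\mathbb E[A_jX]=s_jd_j$.

Take $f_j=\mathbb E(A_j\mid X)/\sqrt{s_j}$, with $f_j=0$ if $s_j=0$. Conditional expectation decreases second-moment matrices, so $J\preceq I$. This proves part 2.

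For part 3, take $f_j(x)=\sqrt{s_j}\,x\Sigma^{-1}d_j^\top$. This function is odd under the $\Sigma^{-1}$-orthogonal reflection along $d_j$, which preserves $P$ and $\pi_j$. Hence it is conditionally centered, and $\mathbb E[f_jX]=\sqrt{s_j}\,d_j$. Finally, $J\preceq I$ is equivalent to $\sum_js_jd_j^\top d_j\preceq\Sigma$. ∎

### D. Proof of Theorem 3.3

**An entropy bound.** Let $\widetilde{\mathbb P}$ be any law of $S$ that is invariant under all flips. Under it, the nonzero signs of $W$ are independent and fair given $|W|$.

If $|\widehat{\mathcal S}|\ge r\ge1$, then for some $k\ge r$, the $k$ largest $|W_j|$ are nonzero and include at most $qk/(1+q)$ negative signs. Put $c=2\{1/2-q/(1+q)\}^2$. Hoeffding's inequality gives
$$\widetilde{\mathbb P}(|\widehat{\mathcal S}|\ge r)\le\sum_{k\ge r}e^{-ck}.$$
Thus $\widetilde{\mathbb E}e^{c|\widehat{\mathcal S}|/2}\le C_q$. The variational inequality for relative entropy yields
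$$\mathbb E_{\beta^*}|\widehat{\mathcal S}|\le C_q\{1+\mathrm{KL}(\mathbb P_{\beta^*}\|\widetilde{\mathbb P})\}. \tag{D.1}$$

**Geometry.** Under $\beta=0$, all flips preserve the law, so every row of every $\mathbf X(\tau^\varepsilon S)$ lies on the sphere. This remains true under $\beta^*$ by absolute continuity. By Proposition 2.1, $|X_i^0+\sum_j\varepsilon_jA_{ij}d_j|^2$ is then constant in $\varepsilon$. Hence
$$A_{ij}A_{ik}\langle d_j,d_k\rangle=0\quad(j\ne k),\qquad A_{ij}\langle X_i^0,d_j\rangle=0.$$
Each row therefore has at most one nonzero $A_{ij}$, and that entry equals $\langle X_i,d_j\rangle$. With $L_i=\max_j|\langle X_i,d_j\rangle|$, it follows that
$$|X_i\beta^*-X_i^0\beta^*|\le tL_i/\sqrt n. \tag{D.2}$$
A standard Gaussian vector is $X_i$ times an independent radius of mean square one. So $\mathbb EL_i^2$ equals its Gaussian counterpart, which is at most $C\log(2m)$.

**Part 1.** Generate the response-free part of $S$ as usual. Then draw each $Y_i$ from the logistic model with predictor $X_i^0\beta^*$. The resulting law $\widetilde{\mathbb P}$ is invariant under all flips. Two logistic laws whose predictors differ by $x$ have relative entropy at most $x^2/8$. By (D.2), $\mathrm{KL}\le Ct^2\log(2m)$. Apply (D.1).

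**Part 2.** Let $\widetilde{\mathbb P}$ be the average of $\mathbb P_{\beta^*}$ over all flips. Relative to the invariant law $\mathbb P_0$, its density is the orbit average of the logistic likelihood ratio. Each log-likelihood term is 1-Lipschitz in its predictor. By (D.2),
$$\log\frac{d\mathbb P_{\beta^*}}{d\widetilde{\mathbb P}}\le\frac{2t}{\sqrt n}\sum_iL_i.$$
Take expectations and apply (D.1).

**Part 3.** The kernel $Q_j$ reflects along $d_j$ with probability $1/2$, so $f_j$ is conditionally centered. Entrywise,
$$J=\tfrac14\cdot\tfrac2\pi\arcsin(DD^\top).$$
The power series of $(2/\pi)\arcsin$ has nonnegative coefficients summing to one. Entrywise multiplication by a correlation matrix does not increase the operator norm. Hence $J\preceq I/2$, and (2) holds with $B=1$ and $\eta=1/2$.

We have $h^2=1$, $\mathbb E(Y\mid X)=\tanh(X\beta^*/2)$ and $|\beta^*|^2\le2mt^2/n$. Therefore $\kappa\le t\sqrt{m/n}$. Expanding the hyperbolic tangent gives
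$$\theta_j=\tfrac14\sqrt n\,\gamma_j^*\,\mathbb E|\langle X,d_j\rangle|+O(t^3m^{3/2}/n),\qquad \sqrt{2/\pi}\le\mathbb E|\langle X,d_j\rangle|\le1.$$
For null $j$, $\theta_j=0$ exactly. For the others, $t/6\le\theta_j\le t$ once $n$ is large. Theorem 3.2 now gives $\mathbb E|\mathcal F|=o(m)$.

Each $Z_j$ has mean $\theta_j$ and variance at most one, so
$$\mathbb P(|Z_j-\theta_j|\ge t/12)\le144/t^2.$$
By Markov's inequality, both of the following hold with probability at least $1-C_q/t^2-o(1)$:

- At least 90% of the non-nulls have $W_j\ge t/12$.
- At most $0.4qm$ indices have $W_j\le-t/12$.

For large $m$, $(1+0.4qm)/(0.45m)\le q$. The knockoff+ selector therefore contains every $j$ with $W_j\ge t/12$. ∎

## References

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.

Barber, R. F., Candès, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. *Ann. Statist.* 48.

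Bates, S., Candès, E., Janson, L. and Wang, W. (2021). Metropolized knockoff sampling. *J. Amer. Statist. Assoc.* 116.

Candès, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: 'model-X' knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80.

Cao, Y., Lin, H., Sun, X. and Yao, Y. (2025). Gold after randomized sand: Model-X Split Knockoffs for controlled transformation selection. arXiv:2507.01732.

Cao, Y., Sun, X. and Yao, Y. (2024). Controlling the false discovery rate in transformational sparsity: Split Knockoffs. *J. R. Stat. Soc. B* 86.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50.

Freestone, J., Tarr, G., Muller, S. and Keich, U. (2026). Response-guided knockoffs for prespecified directional FDR control in linear models. arXiv:2608.29083.

Hubbard, J. (1959). Calculation of partition functions. *Phys. Rev. Lett.* 3.

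Li, X. and Fithian, W. (2021). Whiteout: when do fixed-X knockoffs fail? arXiv:2107.06388.

Maleki, A. et al. (2026). High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076.

Swendsen, R. H. and Wang, J.-S. (1987). Nonuniversal critical dynamics in Monte Carlo simulations. *Phys. Rev. Lett.* 58.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In *High Dimensional Probability VII*.
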